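\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{{\mathbf Z}}

\begin{document}
\title{Upper bounds for the least pseudopower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $x$-pseudopower to base $g$ is a positive integer which is a power of $g$ modulo every prime $p\le x$ without being a power of $g$. Bourgain, Konyagin, Pomerance and Shparlinski showed that there is one below $\exp(0.86092x)$. We lower the constant to $0.807$, and to $0.709$ given the recently announced Poisson--Dirichlet law for shifted primes. For all but $x^{o(1)}$ bases $g\le x$ we obtain, unconditionally, the {\em subexponential} bound $\exp(O(x/\log\log x))$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how small an integer can be if it looks like a power of $g$ modulo all small primes. Let $|g|\ge2$. Following Bach, Lukes, Shallit and Williams \cite{blsw}, call $n>0$ an {\em $x$-pseudopower to base $g$} if $n$ is not a power of $g$, but is congruent to a power of $g$ modulo each prime $p\le x$. Let $q_g(x)$ be the least such $n$.

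If $M$ is the product of the primes up to $x$, then one of $M+1$ and $2M+1$ is a pseudopower, so $q_g(x)\le e^{(1+o(1))x}$. The truth should be far smaller. The powers of $g$ are expected to fill a subgroup of small index modulo a typical prime, and treating the primes as independent leads to the conjecture \cite{blsw} that $q_g(x)\le\exp(a_gx/\log x)$. On the Riemann hypothesis for Dedekind zeta functions, Pomerance and Shparlinski \cite{ps} proved this up to a factor $\log\log x$ in the exponent.

Unconditionally, Konyagin, Pomerance and Shparlinski \cite{kps} proved that $q_g(x)\le \exp(0.88715x)$. The best bound we know of, $\exp(0.86092x)$, is due to the same authors together with Bourgain \cite{bkps}. The difficulty is that we cannot rule out the order of $g$ being close to $\sqrt p$ for many primes.

Let $W=W_g(x)$ be the set of integers coprime to $M$ that are congruent to a power of $g$ modulo each $p\le x$, and let $\rho$ be its density. We say that $W$ is {\em equidistributed at length $e^{cx}$} if every interval of $N\ge e^{cx}$ consecutive integers contains $(1+O(e^{-\delta x}))\rho N$ elements of $W$, for an absolute constant $\delta>0$. Our first result is:

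\begin{theorem}\label{t:all}
For large $x$ and $2\le|g|\le x$, the set $W$ is equidistributed at length $e^{0.807x}$, and
$$q_g(x)\le\exp(0.807x).$$
\end{theorem}

The method benefits from knowing how the large prime factors of $p-1$ are distributed. Let $P(n)$ be the largest prime factor of $n$, with $P(1)=1$, and consider the statement
\begin{equation}\label{e:pd}
\lim_{x\to\infty}\frac{\#\{p\le x: P(p-1)>p^u\}}{\pi(x)}=\log\frac1u\qquad(1/2\le u\le1).
\end{equation}
This is a special case of the Poisson--Dirichlet law announced in the preprint \cite{pd}. We keep it as an explicit hypothesis, and it is used only in the next theorem.

\begin{theorem}\label{t:pd}
If \eqref{e:pd} holds, then theorem~\ref{t:all} holds with $0.709$ in place of $0.807$.
\end{theorem}

Much more can be proved, unconditionally, if a few bases may be discarded:

\begin{theorem}\label{t:most}
There is an absolute constant $C$ with the following property. Let $x$ be large and $2\le K\le\log x$. Among any $K$ multiplicatively independent integers in $[2,x]$ there is a base $g$ with
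$$q_g(x)\le\exp(Cx/\log K).$$
\end{theorem}

\begin{corollary}\label{c:most}
All but $x^{o(1)}$ of the integers $2\le g\le x$ satisfy
$$q_g(x)\le\exp(3Cx/\log\log x).$$
Moreover, for each $\epsilon>0$, all but finitely many primes $g$ satisfy
$$\liminf_{x\to\infty}x^{-1}\log q_g(x)\le\epsilon.$$
\end{corollary}

{\em Remark:} These results fall short of the conjecture in \cite{blsw}, which remains open. The reduction to exponential sums over subgroups, and the use of large prime factors of $p-1$, are taken from \cite{kps,bkps}. The gain comes from the treatment of the average over frequencies. This average is much shorter than the period $M$, but it is complete modulo any small enough divisor of $M$. H\"older's inequality lets us use {\em four} such divisors at once, and we choose them to contain the primes at which $g$ may have the smallest order.

{\em Contents of the paper:} Section 2 fixes notation, and section 3 bounds three norms of the exponential sum attached to one prime. In section 4 we combine these bounds by periodicity. Section 5 makes the two choices of divisors that give theorems~\ref{t:all} and~\ref{t:pd}, and section 6 proves theorem~\ref{t:most} and its corollary. The lemmas on multiplicative orders are in the appendix.

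\section{Notation}

The letter $p$ always denotes a prime not exceeding $x$. We write $e(z)=e^{2\pi iz}$ and $\vartheta=\log M$, so that $\vartheta\sim x$. All estimates are uniform in $2\le|g|\le x$.

For $p\nmid g$ let $G_p$ be the subgroup of $(\Z/p\Z)^\times$ generated by $g$, and for $p|g$ let $G_p=\{1\}$. Put $t_p=|G_p|$. By the Chinese remainder theorem $W$ is the set of integers whose class modulo $M$ lies in $G=\prod_pG_p$. Thus $\rho=|G|/M$. We let
$$I_g=\prod_p\frac{p-1}{t_p}$$
be the index of $G$ in $(\Z/M\Z)^\times$.

Define
$$F(h)=\frac1{|G|}\Bigl|\sum_{n\in G}e(hn/M)\Bigr|,\qquad
f_p(a)=\frac1{t_p}\Bigl|\sum_{u\in G_p}e(au/p)\Bigr|\quad(p\nmid a),$$
with the convention that $f_p(a)=0$ when $p|a$. If $c_p$ is the inverse of $M/p$ modulo $p$, then
\begin{equation}\label{e:crt}
F(h)=\prod_{p\nmid h}f_p(c_ph).
\end{equation}
The norms $\|f_p\|_k$ are taken with respect to the uniform probability measure on $\Z/p\Z$, and $\|f_p\|_{4/0}$ means $\|f_p\|_\infty$. Finally, for $0\le\lambda\le1$ let
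$$\gamma_0(\lambda)=\max\Bigl(\frac{5\lambda}8-\frac14,\ \lambda-\frac12\Bigr),\quad
\gamma_1(\lambda)=\max\Bigl(\frac{3\lambda}8,\ \frac{3\lambda-1}4\Bigr),\quad
\gamma_2(\lambda)=\frac\lambda2.$$
Each $\gamma_r$ is increasing, has slope at most $1$, and is at most $1/2$. Also
\begin{equation}\label{e:steps}
\gamma_1(\lambda)-\gamma_0(\lambda)=\frac{1-\lambda}4,\qquad
\gamma_2(\lambda)-\gamma_1(\lambda)\le\frac\lambda8,
\end{equation}
so both differences are at most $1/8$ when $\lambda\ge1/2$.

\section{Analyzing $f_p$}

We need the following bound, which comes from Stepanov's method.

\begin{lemma}\label{l:energy}
A subgroup of $(\Z/p\Z)^\times$ of order $t<p^{2/3}$ contains $O(t^{5/2})$ solutions of $u_1+u_2=u_3+u_4$.
\end{lemma}
\begin{proof}
This is due to Heath-Brown and Konyagin, see lemma~3 in \cite{hbk}.
\end{proof}

The deduction of the supremum bound below is also theirs.

\begin{lemma}\label{l:norms}
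There is an absolute constant $C_1\ge1$ such that, for $r=0,1,2$ and $0\le\lambda\le1$,
$$\|f_p\|_{4/r}\le C_1\,p^{-\gamma_r(\lambda)}\max(1,p^\lambda/t_p).$$
\end{lemma}
\begin{proof}
Write $t=t_p$. Parseval's identity gives $\|f_p\|_2\le t^{-1/2}$. Since $f_p$ is constant on the cosets of $G_p$, we have
\begin{equation}\label{e:sup}
\|f_p\|_\infty\le(p/t)^{1/k}\|f_p\|_k,
\end{equation}
and in particular $\|f_p\|_\infty\le p^{1/2}/t$. Hence
$$\|f_p\|_4^4\le\|f_p\|_\infty^2\|f_p\|_2^2\le pt^{-3}.$$
This is at most $t^{-3/2}$ if $t\ge p^{2/3}$. If $t<p^{2/3}$, orthogonality and lemma~\ref{l:energy} give $\|f_p\|_4^4\ll t^{-3/2}$. So in all cases
$$\|f_p\|_4\ll\min(t^{-3/8},\,p^{1/4}t^{-3/4}).$$
Using \eqref{e:sup} with $k=4$ for the case $r=0$, we conclude that $\|f_p\|_{4/r}\ll p^{-\gamma_r(\tau)}$ for $r=0,1,2$, where $t=p^\tau$. It remains to note that $\gamma_r(\tau)\ge\gamma_r(\lambda)-\max(0,\lambda-\tau)$.
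\end{proof}

\section{Periodicity and H\"older's inequality}

\subsection{Four periods}
The next lemma is a version, for residue classes in an interval, of Finner's generalized H\"older inequality \cite{finner}.

\begin{lemma}\label{l:holder}
Let $m|M$, and let $m_1,\ldots,m_4$ be divisors of $m$, none exceeding $H$. Suppose that each $p|m$ divides exactly $r_p$ of the $m_i$, and that $p\nmid b_p$. Then
$$\sum_{1\le h\le H}\ \prod_{p|m}f_p(b_ph)\le2H\prod_{p|m}\|f_p\|_{4/r_p}.$$
\end{lemma}
\begin{proof}
Bound the factors with $r_p=0$ by their suprema. The product of the others is $\phi_1(h)\cdots\phi_4(h)$, where
$$\phi_i(h)=\prod_{p|m_i}f_p(b_ph)^{1/r_p}.$$
The function $\phi_i$ is nonnegative and has period $m_i\le H$. The range of $h$ is covered by at most $2H/m_i$ periods, so the Chinese remainder theorem gives
$$\sum_{1\le h\le H}\phi_i(h)^4\le2H\prod_{p|m_i}\|f_p\|_{4/r_p}^{4/r_p}.$$
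Now apply H\"older's inequality with four equal exponents. A prime $p$ with $r_p>0$ contributes the factor $\|f_p\|_{4/r_p}^{1/r_p}$ exactly $r_p$ times.
\end{proof}

Any prescribed multiplicities can be realized by four divisors of nearly equal size:

\begin{lemma}\label{l:pack}
Let $r_p\in\{0,1,2\}$ and $H=\prod_pp^{r_p/4}$. There are divisors $m_1,\ldots,m_4\le xH$ of $M$ such that each $p$ divides exactly $r_p$ of them.
\end{lemma}
\begin{proof}
Start with $m_1=\cdots=m_4=1$. Take the primes in turn, and multiply the $r_p$ currently smallest $m_i$ by $p$. If this increases a ratio $m_i/m_j$, then that ratio was at most $1$, and it becomes at most $p$. Thus no ratio ever exceeds $x$. At the end the product of the $m_i$ is $H^4$, so the smallest is at most $H$.
\end{proof}

\subsection{Summing over frequencies}
A frequency divisible by $p$ gains nothing at $p$. Such frequencies are sparse, but they also range over fewer complete periods. When $\lambda_p\ge1/2$, sparseness pays for both losses.

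\begin{proposition}\label{p:sum}
Let $\lambda_p\in[1/2,1]$ satisfy
\begin{equation}\label{e:adm}
\prod_p\max(1,p^{\lambda_p}/t_p)=e^{o(x)}.
\end{equation}
Let $r_p\in\{0,1,2\}$, and put
$$H=\prod_pp^{r_p/4},\qquad \Gamma=\prod_pp^{\gamma_{r_p}(\lambda_p)}.$$
Then
$$\sum_{1\le h\le H}F(h)\le e^{o(x)}H/\Gamma.$$
\end{proposition}
\begin{proof}
Fix $d|M$ with $d\le H$. By \eqref{e:crt}, the frequencies with $(h,M)=d$ contribute
$$S_d=\sum_{1\le h\le H/d}\ \prod_{p\nmid d}f_p(c_pdh).$$
Take $m_1,\ldots,m_4$ from lemma~\ref{l:pack}. From each $m_i$ first delete the primes dividing $d$. Then delete further primes, one at a time, until what remains is at most $H/d$. Let $k_i$ be the product of the primes deleted in this second step. If $k_i>1$, then before the last deletion the modulus exceeded $H/d$. Since $m_i\le xH$, it follows that $k_i\le x^2d$.

Suppose that $p\nmid d$ divides $r_p'$ of the reduced moduli. Lemmas~\ref{l:holder} and~\ref{l:norms}, together with \eqref{e:adm} and $C_1^{\pi(x)}=e^{o(x)}$, give
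$$S_d\le e^{o(x)}\frac Hd\prod_{p\nmid d}p^{-\gamma_{r'_p}(\lambda_p)}.$$
By \eqref{e:steps} we have $\gamma_{r_p}(\lambda_p)-\gamma_{r_p'}(\lambda_p)\le(r_p-r_p')/8$. Since also $\gamma_r\le1/2$,
$$\prod_{p\nmid d}p^{-\gamma_{r'_p}(\lambda_p)}
\le(k_1k_2k_3k_4)^{1/8}\prod_{p\nmid d}p^{-\gamma_{r_p}(\lambda_p)}
\le xd^{1/2}\cdot\frac{d^{1/2}}\Gamma.$$
Hence $S_d\le e^{o(x)}H/\Gamma$ uniformly in $d$. There are at most $2^{\pi(x)}=e^{o(x)}$ values of $d$.
\end{proof}

\begin{corollary}\label{c:crit}
In the setting of proposition~\ref{p:sum}, suppose that there are constants $1/2<c<1$ and $\delta>0$ such that
$$\log\Gamma-\log H\ge2\delta x,\qquad \log H\ge(1-c+2\delta)x$$
for large $x$. Then $W$ is equidistributed at length $e^{cx}$, and $q_g(x)\le e^{cx}$ for large $x$.
\end{corollary}
\begin{proof}
Let $Z$ be the number of elements of $W$ among $N$ consecutive integers. Apply the Erd\H os--Tur\'an inequality, in the form given by Selberg's polynomials (chapter~1, theorem~1 of \cite{mont}), to the points $n/M$ with $n\in G$. It gives
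$$\Bigl|\frac Z{|G|}-\frac NM\Bigr|\le\frac1H+2\Bigl(\frac1H+\frac NM\Bigr)\sum_{1\le h\le H}F(h).$$
(If $N>M$, first remove complete periods.) For $N\ge\lfloor e^{cx}\rfloor$ and large $x$ we have $1/H\le e^{-\delta x}N/M$, and the sum is at most $e^{-\delta x}$ by proposition~\ref{p:sum}. Therefore $Z=(1+O(e^{-\delta x}))\rho N$.

By \eqref{e:adm} we have $\rho\ge e^{-(1/2+o(1))x}$. So $[1,e^{cx}]$ contains at least $e^{(c-1/2+o(1))x}$ elements of $W$, and only $O(x)$ of them are powers of $g$.
\end{proof}

\section{Choosing the periods}

\subsection{Using the average order}
We prove theorem~\ref{t:all}. Let
$$\lambda_p=\max\Bigl(\frac12,\frac{\log t_p}{\log p}\Bigr),\qquad
\bar\lambda=\frac1\vartheta\sum_p\lambda_p\log p.$$
Lemma~\ref{l:small} gives \eqref{e:adm}, and lemma~\ref{l:kps} gives $\bar\lambda\ge0.58$ for large $x$.

Put $\eta=0.1935$. List the primes by increasing $\lambda_p$, and choose an initial segment $\mathcal P$ of the list with
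$$\sum_{p\in\mathcal P}\log p=4\eta\vartheta+O(\log x).$$
Let $r_p=1$ for $p\in\mathcal P$ and $r_p=0$ otherwise. Then $\log H=\eta\vartheta+O(\log x)$. The mean of $\lambda_p$ over $\mathcal P$, with weights $\log p$, is at most $\bar\lambda$. So \eqref{e:steps} gives
$$\log\Gamma=\sum_p\gamma_0(\lambda_p)\log p+\sum_{p\in\mathcal P}\frac{1-\lambda_p}4\log p
\ge\Bigl(\frac{5\bar\lambda}8-\frac14\Bigr)\vartheta+(1-\bar\lambda)\log H.$$
Hence
$$\log\Gamma-\log H\ge\Bigl(\Bigl(\frac58-\eta\Bigr)\bar\lambda-\frac14\Bigr)\vartheta+O(\log x)
\ge0.00027\,\vartheta+O(\log x).$$
Since $1-\eta<0.807$, corollary~\ref{c:crit} proves theorem~\ref{t:all}.

{\em Remark:} With only the elementary bound $\bar\lambda\ge1/2$, the same argument gives every constant greater than $7/8$.

\subsection{Using the distribution of $P(p-1)$}
We prove theorem~\ref{t:pd}. This time let
$$\lambda_p=\max\Bigl(\frac12,\frac{\log P(p-1)}{\log p}\Bigr).$$
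Since $t_p|p-1$, either $P(p-1)$ divides $t_p$ or $P(p-1)\le p/t_p$. In both cases
$$p^{\lambda_p}/t_p\le\max(1,p^{1/2}/t_p)^2,$$
and \eqref{e:adm} again follows from lemma~\ref{l:small}.

Give each prime the mass $(\log p)/x$. By \eqref{e:pd}, the primes with $\lambda_p=1/2$ have total mass $1-\log2+o(1)$, and the other $\lambda_p$ have limiting density $du/u$ on $(1/2,1]$.

Let $w=0.048$. We take $r_p=0$ if $\lambda_p>3/4$, and $r_p=2$ if $1/2<\lambda_p\le3/4$. Among the primes with $\lambda_p=1/2$, we take $r_p=2$ on a set of mass $w+o(1)$ and $r_p=1$ on the rest. Then
$$\frac{\log H}x\longrightarrow\frac{1-\log2}4+\frac w4+\frac12\log\frac32=0.29144\ldots$$
As $\gamma_1(1/2)=3/16$ and $\gamma_2(1/2)=1/4$, we also have
\begin{align*}
\frac{\log\Gamma}x&\longrightarrow\frac{3(1-\log2)}{16}+\frac w{16}
+\int_{1/2}^{3/4}\frac u2\,\frac{du}u+\int_{3/4}^1\Bigl(u-\frac12\Bigr)\frac{du}u\\
&=\frac{3(1-\log2)}{16}+\frac w{16}+\frac38-\frac12\log\frac43.
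\end{align*}
The second limit exceeds the first by
$$\frac{5-7\log2-3w}{16}>0.0002.$$
Since $1-0.2914<0.709$, corollary~\ref{c:crit} proves theorem~\ref{t:pd}.

\section{Varying the base}

When the index $I_g$ is small it is better to detect $G$ with multiplicative characters. We use the Graham--Ringrose bound \cite{gr}, which was applied to pseudosquares in the same way in \cite{ps}.

\begin{lemma}\label{l:gr}
Let $\chi$ be a primitive character to a square free modulus $m>1$, all of whose prime factors are at most $L^{1/9}$. Let $r\ge3$ be an integer with $L^r\ge m^3$. Then
$$\Bigl|\sum_{n\le L}\chi(n)\Bigr|\ll L\bigl(\tau(m)^{r^2}/m\bigr)^{1/(r2^r)},$$
where $\tau(m)$ is the number of divisors of $m$ and the implied constant is absolute.
\end{lemma}
\begin{proof}
See corollary~12.14 in \cite{ik}.
\end{proof}

\subsection{Proof of theorem~\ref{t:most}}
For bounded $K$ the result follows from theorem~\ref{t:all} on taking $C$ large. We may therefore assume that $K$ exceeds a large absolute constant. By lemma~\ref{l:rank}, one of the $K$ bases $g$ satisfies
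\begin{equation}\label{e:index}
\log I_g\ll xK^{-1/3}.
\end{equation}
Put $r=\lfloor\frac16\log K\rfloor$ and $N=e^{7x/r}$, so that $4^r\le K^{1/4}$.

We claim that if $\chi$ is primitive of conductor $m>1$, with $m|M$, and if $L\le N$, then
\begin{equation}\label{e:char}
\sum_{n\le L}\chi(n)\ll N\exp(-xK^{-1/4}).
\end{equation}
If $\min(L,m)\le N^{1/2}$, the sum is at most $N^{1/2}$ in absolute value, which suffices. Otherwise $L^r\ge e^{7x/2}\ge m^3$ and $L^{1/9}\ge x$, so lemma~\ref{l:gr} applies. Since $r\le\log\log x$, we have $\tau(m)^{r^2}\le2^{r^2\pi(x)}\le N^{1/4}$. The sum is therefore
$$\ll N\exp\Bigl(-\frac{7x}{4r^22^r}\Bigr)\le N\exp(-x/4^r),$$
which proves the claim.

Now sum over the $I_g$ characters modulo $M$ that are trivial on $G$. For each of them, remove the coprimality condition at the primes not dividing the conductor by M\"obius inversion. This produces at most $2^{\pi(x)}$ sums of the inducing primitive character. By \eqref{e:char},
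$$\#(W\cap[1,N])=\frac{\varphi(M)}{M}\frac N{I_g}+O\bigl(2^{\pi(x)}N\exp(-xK^{-1/4})\bigr).$$
Here $\pi(x)\ll x/K$ and $M/\varphi(M)\ll\log x$. Since $K$ is large, \eqref{e:index} shows that the error is at most half the main term, and that the count is at least $N^{1/2}$. This exceeds the number of powers of $g$ up to $N$. Hence $q_g(x)\le N=\exp(O(x/\log K))$.

\subsection{Proof of corollary~\ref{c:most}}
Take $K=\lfloor\sqrt{\log x}\rfloor$, and consider the bases $2\le g\le x$ with $q_g(x)>\exp(3Cx/\log\log x)$. By theorem~\ref{t:most}, the exponent vectors of their prime factorizations span a rational vector space of dimension $k<K$. Some $k$ coordinates determine a vector of this space, and each exponent takes at most $1+\log_2x$ values. There are thus at most $(1+\log_2x)^K=x^{o(1)}$ such bases.

For the second assertion fix $K\ge2$ with $C/\log K\le\epsilon$. If $K$ distinct primes $g$ all had $\liminf x^{-1}\log q_g(x)>\epsilon$, then theorem~\ref{t:most} would fail for large $x$.

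\appendix
\section*{Appendix}

The first lemma is the usual count of primes with small order, as in Hooley's work on Artin's conjecture \cite{hooley}.

\begin{lemma}\label{l:small}
We have $\prod_p\max(1,p^{1/2}/t_p)=e^{o(x)}$.
\end{lemma}
\begin{proof}
Let $T=x^{1/2}/\log x$. The primes with $t_p>T$ contribute at most $(\log x)^{\pi(x)}=e^{o(x)}$. The others divide the nonzero integer $g\prod_{1\le t\le T}(g^t-1)$. Their product is therefore at most $\exp(O(T^2\log x))=e^{o(x)}$.
\end{proof}

\begin{lemma}\label{l:kps}
For large $x$ and $2\le|g|\le x$ we have $\prod_pt_p\ge\exp(0.5804x)$.
\end{lemma}
\begin{proof}
Using the work of Baker and Harman on shifted primes, it is shown in \cite{kps} that at least $\exp(0.58045x)$ classes modulo $M$ are powers of $g$ modulo every $p\le x$. The number of these classes is $\prod_pt_p$ times a factor $2$ for each $p|g$, and the product of these extra factors is at most $x$.
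\end{proof}

The last lemma rests on the pigeonhole bound for groups with several generators used by Matthews \cite{matthews} and by Gupta and Murty \cite{gm}.

\begin{lemma}\label{l:rank}
Let $x$ be large, $64\le K\le\log x$, and let $g_1,\ldots,g_K\in[2,x]$ be multiplicatively independent integers. Then
$$\sum_{j=1}^K\log I_{g_j}\ll xK^{2/3}.$$
\end{lemma}
\begin{proof}
Let $s=\lfloor K^{1/3}\rfloor\ge4$, $y=x^{1-2/s}$ and $B=\lfloor y^{1/s}\rfloor$. Call $p$ {\em bad} if it divides some $g_j$, or if some $s$ of the $g_j$ generate a group of order at most $y$ modulo $p$.

In the second case, since $(B+1)^s>y$, the prime $p$ divides the numerator of $\prod g_j^{e_j}-1$ for some nonzero vector $(e_j)$ supported on those $s$ indices, with $|e_j|\le B$. This numerator is nonzero by independence, and its absolute value is at most $x^{sB}$. Hence the number of bad primes is
$$\ll K\log x+K^s(3B)^ssB\log x\ll(3K)^ss\,x^{1-1/s}\log x\ll\frac x{(\log x)^3},$$
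because $s\le(\log x)^{1/3}$. Each contributes at most $K\log x$ to the sum in the lemma, so together they contribute $O(x/\log x)$.

Suppose that $p$ is not bad, and let $i_j(p)$ be the index of the group generated by $g_j$ modulo $p$. As $(\Z/p\Z)^\times$ is cyclic, the group generated by several of the $g_j$ has index equal to the greatest common divisor of their indices. So an integer $n>x^{2/s}$ divides fewer than $s$ of the $i_j(p)$. With $\Lambda$ the von Mangoldt function, it follows that
$$\sum_{j=1}^K\log i_j(p)=\sum_{n|p-1}\Lambda(n)\,\#\{j:n|i_j(p)\}
\le s\log p+K\sum_{\substack{n|p-1\\ n\le x^{2/s}}}\Lambda(n).$$
Sum over $p$. Since $x^{2/s}\le x^{1/2}$, the Brun--Titchmarsh inequality bounds the total by a constant times
$$sx+\frac{Kx}{\log x}\sum_{n\le x^{2/s}}\frac{\Lambda(n)}{\varphi(n)}\ll sx+\frac{Kx}s\ll xK^{2/3}.$$
\end{proof}

\end{document}
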